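# A short proof of Klys's theorem on p-torsion in cyclic fields of degree p, without GRH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klys determined the distribution and all moments of Gerth's rank for cyclic fields of odd prime degree $p$, unconditionally for $p=3$ and under GRH for $p>3$. Smith's general theory later removed GRH. We give a short unconditional proof for all odd $p$, with an error term. It uses class field theory, the lattice-point count of ideals, and the estimates of Chebyshev and Mertens. It needs no information about zeros of $L$-functions.

## 1. Introduction

Fix an odd prime $p$. Let $K/\mathbb Q$ be cyclic of degree $p$ with Galois group $\langle\sigma\rangle$, let $\varphi=1-\sigma$ act on $\mathrm{Cl}_K[p]$, and put
$$s(K)=\dim_{\mathbb F_p}\varphi(\ker\varphi^2).$$
For $p=3$ this is the rank of $\mathrm{Cl}_K[3]/\mathrm{Cl}_K[3]^{\langle\sigma\rangle}$. Among these fields with discriminant at most $X^{p-1}$, let $P_X(s)$ be the proportion with $s(K)=s$. Put
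$$\eta_j=\prod_{i=1}^j(1-p^{-i}),\qquad \pi(s)=\frac{\eta_\infty}{\eta_s\,\eta_{s+1}\,p^{s(s+1)}},$$
and let $\mathcal N_k$ be the number of subspaces of $\mathbb F_p^k$.

**Theorem.** *For every odd prime $p$ and integer $k\ge0$, as $X\to\infty$,*
$$\sum_{s\ge0}p^{ks}\,|P_X(s)-\pi(s)|\ \ll_{p,k}\ \frac{(\log\log X)^{O_{p,k}(1)}}{(\log X)^{1-1/p}}.$$
*In particular, the fields with $s(K)=s$ have density $\pi(s)$, and the average of $p^{k\,s(K)}$ tends to $p^{-k}(\mathcal N_{k+1}-\mathcal N_k)$.*

This contains Theorems 1.4, 1.5 and 1.6 of the 2016 version of [Kl], with GRH removed. The factor $p^{-k}$ is omitted from the statement of Theorem 1.6 there, but appears correctly in Section 7.

### Previous work

Gerth [G] obtained $\pi$ by fixing the number of ramified primes and then letting that number grow.

Klys [Kl] proved the density and moment statements for $p=3$, and under GRH for $p>3$. He follows Fouvry and Klüners [FK]. Each moment is expanded as a character sum in $p^{2k}$ variables, four families of ranges are discarded, and the maximal "unlinked" sets of variables are classified. The distribution is then recovered from its moments. For $p=3$ he uses the cubic large sieves of Heath-Brown and Baier–Young, and a Siegel–Walfisz theorem for Hecke characters.

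Koymans and Pagano [KP], building on [S0], found the distribution of the whole module $(1-\sigma)\mathrm{Cl}_K[p^\infty]$ under GRH. Smith [S1, §1.2], [S2] proved this much deeper result unconditionally. His treatment of the first layer, which is the one considered here, also goes through moments. It uses a decomposition into grids, the Chebotarev density theorem and a bilinear estimate.

### What is new

The contribution is the proof; the error term is a by-product. The rank $s(K)$ is the nullity of a matrix of power residue symbols between the ramified primes. Split these primes into small and large at a single threshold. The main observation is that **the symbols involving a small prime need not be shown to equidistribute**. We condition on all of them, which fixes a thin border of the matrix, and argue as follows.

1. The remaining block is uniformly distributed, by an elementary bilinear estimate (Lemma 4).
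2. If the border has full rank and the block is uniform, the nullity has exactly the same law as for a smaller uniform matrix (Lemma 2).
3. If the border does not have full rank, a nontrivial character $\theta$ of small modulus equals $1$ at all but at most one of the large primes. An upper bound for $L(w,\theta)$ at a real point $w>1$ shows that this is rare (Lemma 5).

Steps 1 and 3 both follow from one lattice-point count (Lemma 3). The proof uses no Siegel–Walfisz or Chebotarev theorem, no cubic large sieve, no grids, no unlinked sets and no moment problem. The distribution and all the moments come from the same estimate.

Several ingredients are known, and we reprove them. Lemma 1 is the classical Rédei matrix description, as used by Gerth. Studying such a matrix directly, with its small primes set apart, is an idea from [S0]; see also [KP] and [W]. Lemma 4 uses Heilbronn's method [H] with Hölder's inequality, as in [FIMR]; a far more general bilinear estimate is [S1, Theorem 5.2]. Inequality (6) is a standard mean value bound [HT, Theorem 01].

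### Conventions and standard facts

Implied constants depend only on $p$ and $k$. Put $d=p-1$, $\zeta=e^{2\pi i/p}$ and $F=\mathbb Q(\zeta)$, and write $\mathrm N$ for the absolute norm. For a function $\nu$ on $\mathbb Z_{\ge0}$ put $\|\nu\|=\sum_s p^{ks}|\nu(s)|$.

Besides basic algebraic number theory and class field theory, we use the bounds $\sum_{q\le y}\log q\ll y$ and $\sum_{q\le y}1/q\le\log\log y+O(1)$ over primes $q$. We also use the following parts of the classical ideal count [L, Ch. VI, §§2–3].

* **(I1)** There is a bounded region $\mathcal D\subset F\otimes\mathbb R$, with Lipschitz parametrizable boundary, with this property. For each ideal $\mathfrak b$, the map $\alpha\mapsto\alpha\mathfrak b^{-1}$ is $2p$-to-one from $\mathfrak b\cap(x\mathrm N\mathfrak b)^{1/d}\mathcal D$ onto the integral ideals of norm at most $x$ in the class of $\mathfrak b^{-1}$.
* **(I2)** For a fixed lattice $\Lambda$ and $T\ge1$, every translate of $\Lambda$ has $c_\Lambda T^d+O_\Lambda(T^{d-1})$ points in $T\mathcal D$. The error is bounded by the number of lattice cells meeting the boundary, so it is uniform in the translate.
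* **(I3)** For a fixed modulus, the number of integral ideals of norm at most $x$ in a ray class is asymptotic to $cx$, with $c>0$ independent of the class.

## 2. The Rédei matrix

The letters $\chi,\psi$ denote primitive Dirichlet characters of order dividing $p$, and $f_\chi$ is the conductor. Each $\chi$ factors uniquely as $\chi_1\cdots\chi_r$, where the *component* $\chi_i$ is ramified at exactly one prime $q_i$, and $q_1<\dots<q_r$. Write $r=r(\chi)$. The conductor of a component is $p^2$ or a prime $q\equiv1\pmod p$, and there are $d$ components of each such conductor.

The letters $\mathfrak q,\mathfrak l$ always denote primes of $F$ above rational primes $q,\ell\equiv1\pmod p$. The $p$th power residue symbol $\chi_{\mathfrak q}=(\frac{\cdot}{\mathfrak q})$, restricted to $\mathbb Z$, is a component of conductor $q$. Since $\chi_{\tau\mathfrak q}=\tau\circ\chi_{\mathfrak q}$ for $\tau\in\mathrm{Gal}(F/\mathbb Q)$, each component of prime conductor arises from exactly one $\mathfrak q$.

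A cyclic field of degree $p$ corresponds to $d$ characters $\chi\neq1$, and has discriminant $f_\chi^{\,d}$. Writing $s(\chi)=s(K)$, we see that $P_X$ is the law of $s(\chi)$ on
$$\Omega=\{\chi\ne1: f_\chi\le X\}.$$

We need two counting facts. First,
$$\sum_\chi f_\chi^{-w}=(1+dp^{-2w})\prod_{\mathfrak q}(1+q^{-w})=\zeta_F(w)G(w),$$
where the Dirichlet series $G$ converges absolutely for $w>1/2$ and $G(1)>0$. So (I3) and convolution give
$$|\Omega|\asymp X.\tag{1}$$
Second, for $1\le\kappa\ll1$ and $y\ge3$, Mertens's estimate gives
$$\sum_{\chi:\ \text{all }q_i\le y}\frac{\kappa^{r(\chi)}}{f_\chi}\le\prod_{q\le y}\Bigl(1+\frac{d\kappa}{q}\Bigr)\ll(\log y)^{d\kappa}.\tag{2}$$

Define an $r\times r$ matrix $R=R(\chi)$ over $\mathbb F_p$ by
$$\zeta^{R_{ij}}=\chi_j(q_i)\quad(i\ne j),\qquad \sum_jR_{ij}=0\quad\text{for each } i.$$
Let $M(\chi)$ be the $r\times(r-1)$ matrix obtained by deleting the last column. It has the same rank as $R$.

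**Lemma 1.** *For $\chi\neq1$ we have $s(\chi)=r-1-\operatorname{rank}R=\dim\ker M(\chi)$.*

*Proof.* The element $1+\sigma+\dots+\sigma^{p-1}$ kills $\mathrm{Cl}=\mathrm{Cl}_K$, so $\mathrm{Cl}$ is a $\mathbb Z[\zeta]$-module. Since $(1-\zeta)^2$ divides $p$, the kernel of $\varphi^2$ on $\mathrm{Cl}$ lies in $\mathrm{Cl}[p]$. Hence $\varphi(\ker\varphi^2)$ is the kernel of the natural map
$$\iota:\ker\varphi\longrightarrow\mathrm{Cl}/\varphi\mathrm{Cl}.$$
The source and target are $\mathbb F_p$-spaces of the same size. We show that they have dimension $r-1$ and that the image of $\iota$ is the row space of $R$.

A central extension of a cyclic group is abelian. So the class field $H$ of $\mathrm{Cl}/\varphi\mathrm{Cl}$ is the largest unramified extension of $K$ that is abelian over $\mathbb Q$. By Minkowski's theorem, $\mathrm{Gal}(H/\mathbb Q)$ is generated by its $r$ inertia groups of order $p$, so $[H:\mathbb Q]\le p^r$. Let $K_j$ be the field of $\chi_j$. The real field $K_1\cdots K_r\supseteq K$ has degree $p^r$ and ramification index $p$ at each $q_i$. It is therefore unramified over $K$, and so equals $H$.

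The characters $\chi_j$ now identify $\mathrm{Gal}(H/\mathbb Q)$ with $\mathbb F_p^r$. They identify $\mathrm{Cl}/\varphi\mathrm{Cl}=\mathrm{Gal}(H/K)$ with the hyperplane of vectors with sum zero. The prime $\mathfrak P_i$ of $K$ above $q_i$ has norm $q_i$, so its Artin symbol restricts to $\mathrm{Frob}_{q_i}$ on $K_j$ for $j\ne i$. This symbol is therefore the $i$th row of $R$.

It remains to see that the invariant ideals $\mathfrak P_i$ generate $\ker\varphi$. Suppose $I^{1-\sigma}=(\alpha)$. Then $\alpha$ has norm $\pm1$, and since $p$ is odd we may choose its sign so that the norm is $1$. By Hilbert 90, $\alpha=\beta^{1-\sigma}$. The ideal $\beta^{-1}I$ is invariant, so it is a rational ideal times a product of the $\mathfrak P_i$. ∎

## 3. Random matrices with a fixed border

Let $\pi_N$ be the law of the nullity of a uniform linear map $\mathbb F_p^N\to\mathbb F_p^{N+1}$. Write $\binom Ns_p=p^{s(N-s)}\eta_N/(\eta_s\eta_{N-s})$ for the number of $s$-dimensional subspaces of $\mathbb F_p^N$. Choosing the kernel, and then an injection of the quotient, gives for $s\le N$
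$$\pi_N(s)=p^{-N(N+1)}\binom Ns_p\prod_{i=0}^{N-s-1}(p^{N+1}-p^i)=\pi(s)\,\frac{\eta_N\,\eta_{N+1}}{\eta_\infty\,\eta_{N-s}}.$$
Since $1\le\eta_j/\eta_\infty\le1+O(p^{-j})$, we get $|\pi_N(s)-\pi(s)|\ll p^{s-N}\pi(s)$. This also holds for $s>N$, where $\pi_N(s)=0$. As $\pi(s)\ll p^{-s^2}$, it follows that
$$\|\pi\|\ll1,\qquad\|\pi_N-\pi\|\ll p^{-N}.\tag{3}$$

The moment $\|\pi_N\|$ is the expected number of linear maps $\mathbb F_p^k\to\mathbb F_p^N$ whose image lies in the kernel. Sorting these maps by their rank $j$ gives
$$\|\pi_N\|=\sum_j\binom kj_p\,p^{-(N+1)j}\prod_{i=0}^{j-1}(p^N-p^i).$$
Let $N\to\infty$. By the symmetry $j\leftrightarrow k-j$ and the identity $\binom{k+1}j_p=\binom k{j-1}_p+p^j\binom kj_p$,
$$\|\pi\|=\sum_j\binom kj_pp^{-j}=p^{-k}\sum_j\binom kj_pp^{j}=p^{-k}(\mathcal N_{k+1}-\mathcal N_k).\tag{4}$$

**Lemma 2.** *Let $m\ge0$ and $n\ge1$. Fix matrices $A,B,C$ over $\mathbb F_p$ of sizes $m\times m$, $m\times(n-1)$ and $n\times m$. Let $D$ be a uniform $n\times(n-1)$ matrix, and let $\nu$ be the law of the nullity of*
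$$M=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$
*Then $\|\nu-\pi\|\ll p^{km}$. If $B$ and $C$ both have rank $m$, then $\|\nu-\pi\|\ll p^{m-n}$.*

*Proof.* We always have $\dim\ker M\le m+\dim\ker D$. So $\|\nu\|\le p^{km}\|\pi_{n-1}\|$, and (3) gives the first bound.

Now let $B$ be surjective and $C$ injective. Put
$$t=\dim\ker A,\qquad U=B^{-1}(\operatorname{im}A),\qquad W=\mathbb F_p^n/C(\ker A).$$
Then $\dim U=n-1-t$ and $\dim W=n-t$. Choose a linear map $S:U\to\mathbb F_p^m$ with $ASy=-By$.

The solutions of $Ax+By=0$ are the pairs $(Sy+v,y)$ with $y\in U$ and $v\in\ker A$. The remaining equation is $(CS+D)y+Cv=0$. It has a solution $v$ exactly when $(CS+D)y$ vanishes in $W$, and that solution is unique. Thus
$$\ker M\cong\ker(CS+D:U\to W).$$
Since $D$ is uniform, so is this map $U\to W$. Hence $\nu=\pi_{n-1-t}$ with $t\le m$, and (3) applies. ∎

## 4. One character sum and two consequences

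Take positive integers $a,u$ and a character $\psi$ such that every prime factor of $af_\psi$ divides $u$. For integral ideals $\mathfrak a$ of $F$ coprime to $pu$, put
$$\theta(\mathfrak a)=\theta_{a,\psi,u}(\mathfrak a)=\Bigl(\frac a{\mathfrak a}\Bigr)\psi(\mathrm N\mathfrak a),$$
and put $\theta(\mathfrak a)=0$ otherwise. Call $\theta$ *nondegenerate* if $\psi\ne1$ or $a$ is not a $p$th power in $\mathbb Z$.

**Lemma 3.** *If $\theta$ is nondegenerate, then $\sum_{\mathrm N\mathfrak a\le x}\theta(\mathfrak a)\ll u\,x^{1-1/d}$ for $x\ge1$.*

*Proof.* Put $f=p^2u$. An element $\alpha\equiv1\pmod f$ is a local $p$th power at every prime dividing $f$. Away from $p$ this is Hensel's lemma, and above $p$ the series $\exp(p^{-1}\log\alpha)$ converges. The extension $F(a^{1/p})/F$ is unramified at all other places, so Artin reciprocity gives $(\frac a{(\alpha)})=1$. The norm of $\alpha$ is positive and congruent to $1$ modulo $f$. Thus $\theta$ is a ray class character modulo $f$.

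Suppose it were trivial. For a rational integer $v$ prime to $f$, the $p$th root of unity $(\frac a{(v)})$ is fixed by complex conjugation, so it is $1$ because $p$ is odd. Then $\psi(v)^{d}=\theta((v))=1$, which forces $\psi=1$. So the Artin map of $F(a^{1/p})/F$ is trivial, and $a$ is a $p$th power in $F$. Taking norms shows that $a^d$, and hence $a$, is a $p$th power in $\mathbb Q$. This contradicts nondegeneracy.

If $f>x^{1/d}$, the lemma follows from the trivial bound $O(x)$. Otherwise apply (I1) to a set of ideal class representatives $\mathfrak b$ chosen once and for all. The value $\theta(\alpha\mathfrak b^{-1})$ depends only on $\alpha$ modulo $f\mathfrak b$. After scaling by $1/f$, (I2) counts the points in each of these $f^d$ cosets with error $O((x^{1/d}/f)^{d-1})$. So the sum is $c_\theta x+O(fx^{1-1/d})$ with $c_\theta$ independent of $x$. Since $\theta$ is nontrivial, (I3) gives $c_\theta=0$. ∎

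The first consequence handles a pair of large primes. Put $\delta=1/(12d)$.

**Lemma 4.** *Let $b,c\in\{0,\dots,p-1\}$ be not both zero, let $|\alpha_{\mathfrak q}|,|\beta_{\mathfrak l}|\le1$, and let $Y,z\ge1$. Then*
$$\sum_{\substack{\mathfrak q,\mathfrak l\\ z<q<\ell,\ q\ell\le Y}}\alpha_{\mathfrak q}\beta_{\mathfrak l}\,\chi_{\mathfrak l}(q)^b\chi_{\mathfrak q}(\ell)^c\ll Yz^{-\delta}.$$

*Proof.* Let $\theta_{\mathfrak q}$ be the character with $(a,\psi,u)=(q^b,\chi_{\mathfrak q}^c,q)$, so that the summand is $\alpha_{\mathfrak q}\beta_{\mathfrak l}\theta_{\mathfrak q}(\mathfrak l)$. For $q\ne q'$, the product $\theta_{\mathfrak q}\overline{\theta_{\mathfrak q'}}$ is a nondegenerate character of the same kind, with $u=qq'$.

Group the primes $\mathfrak q$ into the sets $\mathcal Q_t=\{\mathfrak q:t^2\le q<(t+1)^2\}$, each of size $O(t)$. Only integers $t$ with $\lfloor\sqrt z\rfloor\le t\le Y^{1/4}$ contribute. Fix such a $t$ and put $y=Y/t^2\ge t^2$. Enlarging the range $q<\ell\le Y/q$ to $t^2<\ell\le y$ adds $O(t+y/t)=O(y/t)$ terms for each $\mathfrak q$. So the contribution of $\mathcal Q_t$ is at most
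$$\sum_{\mathfrak q\in\mathcal Q_t}|S_{\mathfrak q}|+O(y),\qquad\text{where } S_{\mathfrak q}=\sum_{\mathfrak l:\ t^2<\ell\le y}\beta_{\mathfrak l}\theta_{\mathfrak q}(\mathfrak l).\tag{5}$$

Put $h=3d$ and $x=y^h$. By multiplicativity, $S_{\mathfrak q}^h=\sum_{\mathrm N\mathfrak a\le x}\gamma_{\mathfrak a}\theta_{\mathfrak q}(\mathfrak a)$, with coefficients $|\gamma_{\mathfrak a}|\le h!$ independent of $\mathfrak q$.

Consider the Gram matrix of the vectors $(\theta_{\mathfrak q}(\mathfrak a))_{\mathrm N\mathfrak a\le x}$ for $\mathfrak q\in\mathcal Q_t$. Each row has $d$ entries with $q'=q$, which are $O(x)$. The other entries are $O(t^4x^{1-1/d})$ by Lemma 3. Its absolute row sums, and hence its eigenvalues, are therefore $\ll x+t^5xy^{-3}\ll x$. Consequently
$$\sum_{\mathfrak q\in\mathcal Q_t}|S_{\mathfrak q}|^{2h}\ll x\sum_{\mathfrak a}|\gamma_{\mathfrak a}|^2\ll x^2=y^{2h}.$$
By Hölder's inequality, (5) is $\ll t^{1-1/(2h)}y=Yt^{-1-2\delta}$. Sum this over $t\ge\lfloor\sqrt z\rfloor$. ∎

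The second consequence will control the border. From now on $X$ is large, and
$$\lambda=\log\log X,\qquad E=(\log X)^{-1+1/p}.$$

**Lemma 5.** *Let $\sqrt X\le x\le X$, and let $\chi$ run over the characters with $f_\chi\le x$ and $p\nmid f_\chi$.*

*(a) We have $\sum_\chi p^{-r(\chi)}\ll xE$.*

*(b) Let $\theta=\theta_{a,\psi,u}$ be nondegenerate. The number of $\chi$ such that $\theta(\mathfrak q)=1$ for all but at most one of the components $\chi_{\mathfrak q}$ of $\chi$ is $\ll xE\lambda\log(2u)$.*

*Proof.* Put $w=1+1/\log X$. Given weights $0\le g(\mathfrak q)\le1$, let $g(\chi)$ be the product of $g(\mathfrak q)$ over the components $\chi_{\mathfrak q}$ of $\chi$. Multiply the inequality
$$\log x\le \frac{x}{f_\chi}+\sum_{q\mid f_\chi}\log q$$
by $g(\chi)$ and sum over $\chi$. In the last term write $\chi=\chi'\chi_{\mathfrak q}$, and sum over $q\le x/f_{\chi'}$ by Chebyshev's bound. This gives $(\log x)\sum_\chi g(\chi)\ll x\sum_\chi g(\chi)/f_\chi$. Since $1/f_\chi\ll f_\chi^{-w}$ for $f_\chi\le X$, comparison with the Euler product yields
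$$\sum_\chi g(\chi)\ll\frac x{\log X}\exp\Bigl(\sum_{\mathfrak q}g(\mathfrak q)q^{-w}\Bigr).\tag{6}$$
Also $\sum_{\mathfrak q}q^{-w}\le\log\zeta_F(w)\le\lambda+O(1)$. Taking $g(\mathfrak q)=1/p$ proves (a).

For (b), the characters $\theta^j$ with $1\le j\le d$ are nondegenerate. Lemma 3 and partial summation give
$$|L(w,\theta^j)|\ll\int_1^\infty\min(1,ut^{-1/d})\,\frac{dt}t\ll\log(2u).$$
Consider the Euler factor of $\zeta_F(w)\prod_{j=1}^dL(w,\theta^j)$ at any prime $\mathfrak p$ of $F$, and put $T=\mathrm N\mathfrak p^{-w}$. The factor is $(1-T)^{-p}$ if $\theta(\mathfrak p)=1$. Otherwise it is $(1-T^p)^{-1}$ or $(1-T)^{-1}$, and so is at least $1$. Therefore
$$\exp\Bigl(p\sum_{\theta(\mathfrak q)=1}q^{-w}\Bigr)\le\zeta_F(w)\prod_{j=1}^dL(w,\theta^j)\ll(\log X)(\log 2u)^{d}.$$
Take $g(\mathfrak q)=1$ if $\theta(\mathfrak q)=1$, and $g(\mathfrak q)=1/\lambda$ otherwise. The latter primes contribute $O(1)$ to the exponent in (6), so $\sum_\chi g(\chi)\ll xE\log(2u)$. Every $\chi$ counted in (b) has $g(\chi)\ge1/\lambda$. ∎

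## 5. Proof of the theorem

Put $z=\exp(\lambda^5)$; we may assume $z>p$. Call a prime *small* if it is at most $z$, and *large* otherwise. Write $\chi\in\Omega$ as $\chi^\flat\chi^\sharp$, where $\chi^\flat$ collects the $m$ components at small primes and $\chi^\sharp$ the $n=r-m$ components at large primes. With $\mathbf 1_s$ denoting the point mass at $s$,
$$|\Omega|\,(P_X-\pi)=\sum_{\chi\in\Omega}(\mathbf 1_{s(\chi)}-\pi).\tag{7}$$
By Lemma 1, each term has norm $O(p^{kr})$.

**Step 0: discarding extreme characters.** By (2), the terms with $r>\lambda^2$ have total norm
$$\ll Xp^{-\lambda^2}\sum_{\chi\in\Omega}\frac{p^{(k+1)r}}{f_\chi}\ll Xp^{-\lambda^2}(\log X)^{O(1)}\ll \frac X{\log X}.$$
For the other terms,
$$f_{\chi^\flat}\le p\exp(\lambda^7)\le\sqrt X.\tag{8}$$
By (1), those among them with $n=0$ have total norm $\ll p^{k\lambda^2}\sqrt X\ll X/\log X$. So we may restrict to the set $\Omega'$ of $\chi\in\Omega$ with $r\le\lambda^2$ and $n\ge1$.

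**Step 1: the large block is uniform.** For $\chi\in\Omega'$, split $M(\chi)$ into blocks $A,B,C,D$ as in Lemma 2. A *cell* $\mathcal C$ is the set of all $\chi\in\Omega'$ with given $(m,n,A,B,C)$.

The rows of $R$ sum to zero. So prescribing $(A,B,C)$ is the same as prescribing the off-diagonal entries $R_{ij}$ with $\min(i,j)\le m$. Once these are fixed, the possible blocks $D$ correspond bijectively to the possible values of the $n(n-1)$ off-diagonal entries $R_{ij}$ with $i,j>m$.

We claim that for every nonzero array $(c_{ij})$ with entries in $\{0,\dots,p-1\}$,
$$\sum_{\chi\in\mathcal C}\ \prod_{\substack{i,j>m\\i\ne j}}\chi_j(q_i)^{c_{ij}}\ll X(\log X)^dz^{-\delta}.\tag{9}$$
Choose $m<i<j$ with $(c_{ij},c_{ji})\ne(0,0)$. Fix all components except $\chi_i=\chi_{\mathfrak q}$ and $\chi_j=\chi_{\mathfrak l}$, and let $\chi'$ be the product of the fixed ones.

Membership in $\mathcal C$ requires $z<q<\ell$ and $q\ell\le X/f_{\chi'}$. Every other condition involves at most one of $\mathfrak q$ and $\mathfrak l$: it prescribes a position relative to the fixed primes, or a symbol involving a small prime. Likewise, the summand is $\chi_{\mathfrak l}(q)^{c_{ij}}\chi_{\mathfrak q}(\ell)^{c_{ji}}$ times factors that each involve at most one of $\mathfrak q$ and $\mathfrak l$. Absorb these conditions and factors into $\alpha_{\mathfrak q}$ and $\beta_{\mathfrak l}$. Lemma 4 then bounds the sum over $\mathfrak q,\mathfrak l$ by $O(Xz^{-\delta}/f_{\chi'})$. Summing over $\chi'$ with (2) proves (9).

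By Fourier inversion on $\mathbb F_p^{n(n-1)}$, each block $D$ occurs for
$$p^{-n(n-1)}|\mathcal C|+O\bigl(X(\log X)^dz^{-\delta}\bigr)$$
characters in $\mathcal C$. There are $\exp(O(\lambda^4))$ tuples $(m,n,A,B,C,D)$, and each has weight at most $p^{k\lambda^2}$ in the norm. Since $z^{-\delta}=\exp(-\delta\lambda^5)$, the errors have total norm $O(X/\log X)$.

Let $\nu_{\mathcal C}$ be the law in Lemma 2 for the border of $\mathcal C$. From (7) and Lemma 1 we obtain
$$|\Omega|\,\|P_X-\pi\|\le\sum_{\mathcal C}|\mathcal C|\,\|\nu_{\mathcal C}-\pi\|+O(X/\log X).$$

**Step 2: linear algebra.** Call $\chi\in\Omega'$ *bad* if $B$ or $C$ has rank less than $m$. By Lemma 2,
$$|\Omega|\,\|P_X-\pi\|\ll\sum_{\chi\in\Omega'}p^{m-n}+\sum_{\chi\text{ bad}}p^{km}+\frac X{\log X}.\tag{10}$$

**Step 3: bad borders are rare.** Fix $\chi^\flat$, and put $u=f_{\chi^\flat}$ and $x=X/u$. By (8), $\sqrt X\le x\le X$ and $\log(2u)\ll\lambda^7$. The conductor of $\chi^\sharp$ is at most $x$ and prime to $p$.

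If $\chi$ is bad, some nonzero vector $e\in\{0,\dots,p-1\}^m$ satisfies $Ce=0$ or $e^{\mathsf T}B=0$ over $\mathbb F_p$.

* If $Ce=0$, then $\psi=\prod_{j\le m}\chi_j^{e_j}$ is nontrivial, and $\psi(q_i)=1$ for all $i>m$. Take $\theta=\theta_{1,\psi,u}$.
* If $e^{\mathsf T}B=0$, then $a=\prod_{i\le m}q_i^{e_i}$ is not a $p$th power, and $\chi_j(a)=1$ for $m<j<r$. Take $\theta=\theta_{a,1,u}$.

In both cases $\theta$ is nondegenerate, and $\theta(\mathfrak q)=1$ for all but at most one of the components $\chi_{\mathfrak q}$ of $\chi^\sharp$. Given $\chi^\flat$, there are at most $2p^m$ choices of $\theta$.

Apply Lemma 5(a) to the first sum in (10) and Lemma 5(b) to the second. The characters with this $\chi^\flat$ contribute
$$\ll XE\lambda^8\,\frac{p^{(k+1)m}}{f_{\chi^\flat}}.$$
By (2) with $y=z$, the sum of $p^{(k+1)m}/f_{\chi^\flat}$ over all $\chi^\flat$ is $\ll(\log z)^{O(1)}=\lambda^{O(1)}$. So (10) and (1) give
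$$\|P_X-\pi\|\ll E\lambda^{O(1)},$$
which is the stated estimate. It implies that $P_X(s)\to\pi(s)$ for each $s$, and that the $k$th moment $\|P_X\|$ tends to $\|\pi\|$, whose value is given by (4). ∎
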